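\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}[1]{^{(#1)}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Doeblin measures\\ uniqueness, mixing and the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate a phase transition for Doeblin measures ($g$-measures) exactly. If a positive Doeblin function $g$ satisfies
\[
\limsup_{n\to\infty}\frac{\var_n\log g}{\sqrt{2n^{-1}\log\log n}}<1,
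\]
then a weak Bernoulli Doeblin measure, when one exists, is the only Doeblin measure. The constant is optimal: for every bound larger than $1$ we construct a Doeblin function on two symbols with two weak Bernoulli Doeblin measures.

As an application we show, with no mixing assumption, that the one-sided Ising chain with couplings $n^{-3/2}$ has a unique Doeblin measure at every temperature, although its variations can be an arbitrarily large multiple of $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

How weakly can a chain depend on its remote past and still have two stationary distributions? Berger, Conache, Johansson and \"Oberg~\cite{BCJO} proved that a positive Doeblin function $g$ has only one Doeblin measure if $\limsup\sqrt n\,\var_n\log g<2$. Guided by the long-range Ising model, they conjectured a phase transition at a critical constant. They also asked how uniqueness is related to mixing.

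In this paper we determine both the critical rate and the critical constant for the coexistence of weak Bernoulli ($\beta$-mixing) Doeblin measures. They are those of the law of the iterated logarithm. Put
\[
c(g)=\limsup_{n\to\infty}\frac{\var_n\log g}{\sqrt{2n^{-1}\log\log n}}.
\]
In Section~\ref{sec:uniq} we prove that if $c(g)<1$, then one weak Bernoulli Doeblin measure excludes all other Doeblin measures, mixing or not. In Section~\ref{sec:ex} we construct pairs of weak Bernoulli Doeblin measures with $c(g)$ arbitrarily close to $1$.

In Section~\ref{sec:ising} we verify the mixing hypothesis for chains of Ising type with variations $O(n^{-1/2})$. For these chains there is therefore no phase transition at that rate, whatever the constant.

\subsection{Preliminaries}

\subsubsection{Doeblin chains and Doeblin measures}
Let $A$ be a finite set. For $\omega\in A^\ZZ$, the \emph{past} at time $t$ is $x\ii t=\omega_{t-1}\omega_{t-2}\cdots\in A^\NN$. The shift is $(S\omega)_t=\omega_{t+1}$, and $F\ii s=F\circ S^s$ for a function $F$ on $A^\ZZ$. All time intervals consist of integers.

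A \emph{regular Doeblin function} is a continuous $g>0$ on $A^\NN$ with $\sum_{a\in A}g(ax)=1$ for all $x$. We write $\P_x$ for the law of the chain with $x\ii0=x$ and
\begin{equation}\label{eq:chain}
\P_x(\omega_t=a\mid x\ii t)=g(ax\ii t),\qquad t\ge0.
\end{equation}
A \emph{Doeblin measure} is an $S$-invariant law on $A^\ZZ$ with the conditional probabilities~\eqref{eq:chain}. Doeblin measures exist, they charge every word, and their ergodic components are Doeblin measures. Let
\[
r_n=\sup\{|\log g(ax)-\log g(ay)|: a\in A,\ x,y\text{ agree in the first $n$ places}\}.
\]
Up to a shift of the index, which does not affect $c(g)$, this is $\var_n\log g$.

\subsubsection{Comparing two chains}

\begin{lemma}\label{lem:hoef}
Let $\P$ and $\Q$ be laws of a finite sequence of symbols. Suppose that at step $t$ the logarithms of their conditional probabilities differ by at most a constant $\rho_t$. Put $V=\sum\rho_t^2$ and $L=d\P/d\Q$. Then $\E_\P\log L\le V/2$, and for all $\lambda>0$ and all events $E$,
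\[
\E_\P L^\lambda\le e^{\lambda(1+\lambda)V/2},\qquad \Q(E)\ge\P(E)^2e^{-V}.
\]
\end{lemma}

\begin{proof}
Let $Z\in[-\rho,\rho]$ be the logarithm of the ratio at one step. Conditionally on the earlier symbols, Hoeffding's lemma gives $\E_\P e^{\lambda Z}\le\exp(\lambda\E_\P Z+\lambda^2\rho^2/2)$ for real $\lambda$. Taking $\lambda=-1$ yields $\E_\P Z\le\rho^2/2$. The first two claims follow by iteration. Finally, $\P(E)^2\le\Q(E)\,\E_\P L$ by Cauchy--Schwarz.
\end{proof}

\subsubsection{Past and future}
For a stationary law $\mu$, let $\mu^<$ and $\mu^\ge$ be the laws of $(\omega_t)_{t<0}$ and $(\omega_t)_{t\ge0}$, and put
\[
\hat\mu=\mu^<\otimes\mu^\ge .
\]
Let $\beta(n)$ be the total variation distance between the joint law of $(\omega_t)_{t<-n}$ and $(\omega_t)_{t\ge0}$ and the product of its marginals. The measure $\mu$ is \emph{weak Bernoulli} if $\beta(n)\to0$. It is then ergodic.

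A measure that is absolutely continuous with respect to some product measure is so with respect to the product of its own marginals. We use this repeatedly. The next lemma is essentially classical, see~\cite{Berbee79}.

\begin{lemma}\label{lem:wb}
If $\mu$ is weak Bernoulli, then $\mu\ll\hat\mu$. Conversely, suppose that $\mu\ll\hat\mu$, and that either $\hat\mu\ll\mu$ or $\mu$ is totally ergodic. Then $\mu$ is weak Bernoulli.
\end{lemma}

\begin{proof}
There is a measure $\mu'\le\mu$ of mass $1-\beta(n)$ which is dominated by a product measure once the coordinates in $[-n,0)$ are deleted. Inserting counting measure on those coordinates, we see that $\mu'$ is absolutely continuous with respect to a product across time $0$. Hence $\mu'\ll\hat\mu$, and the first claim follows.

For the converse we use the theorem of Rokhlin and Sinai~\cite{RS}: the past and future tail $\sigma$-algebras of a stationary process on a finite alphabet agree modulo null sets. So each future tail event $B$ equals a past event $B'$ modulo $\mu$. If $\hat\mu\ll\mu$, then $\mu(B)\mu(B^c)=\hat\mu(B'\cap B^c)=0$, and the tail is trivial.

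Suppose instead that $\mu$ is totally ergodic. If the tail had no atom, a partition into tail events $B_1,\dots,B_n$ of equal measure would give a set $\bigcup(B_i'\cap B_i)$ of $\mu$-measure $1$ and $\hat\mu$-measure $1/n$, for every $n$. This contradicts $\mu\ll\hat\mu$. So there is an atom. It is invariant under a power of $S$, and again the tail is trivial.

Now fix the past and apply the reverse martingale theorem to $d\mu/d\hat\mu$ under $\mu^\ge$. Integrating over the past and using stationarity gives $\beta(n)\to0$.
\end{proof}

\subsection{Earlier work on uniqueness and non-uniqueness}

Doeblin and Fortet~\cite{DF} proved uniqueness when $\sum r_n<\infty$, and Keane~\cite{Keane} brought these measures into ergodic theory. Berbee~\cite{Berbee87} relaxed the condition to $\sum_n e^{-r_1-\dots-r_n}=\infty$, and Johansson and \"Oberg~\cite{JO} to $\sum r_n^2<\infty$. Johansson, \"Oberg and Pollicott~\cite{JOP} reached $r_n=o(n^{-1/2})$ by a block coupling, which is also the tool of~\cite{BCJO}.

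Bramson and Kalikow~\cite{BK} found the first regular Doeblin function with two Doeblin measures. Hulse~\cite{Hulse} found one of Ising type. Berger, Hoffman and Sidoravicius~\cite{BHS} gave, for each $p>2$, an example with $\sum r_n^p<\infty$.

The closest work on mixing is that of Gallesco, Gallo and Takahashi~\cite{GGT}. They characterise the weak Bernoulli property of an extremal Doeblin measure by an almost sure form of square summability, and by absolute continuity of the futures of typical pasts. Their uniqueness criterion requires the corresponding property for \emph{all} pasts. We shall need information about the typical pasts of one measure only.

\subsection{Our results}

\begin{theorem}\label{thm:uniq}
Let $g$ be a regular Doeblin function with $c(g)<1$. If $g$ has a weak Bernoulli Doeblin measure, then it has no other Doeblin measure.
\end{theorem}

\begin{theorem}\label{thm:ex}
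For every $c>1$ there is a regular Doeblin function $g$ on two symbols, with $c(g)\le c$, that has two distinct weak Bernoulli Doeblin measures.
\end{theorem}

We say that $g$ is of \emph{Ising type} if
\[
g(ax\ii t)=\Phi_a\Big(\sum_{j\ge1}J_j(\omega_{t-j})\Big),
\]
where $J_j:A\to\RR^d$, $\sum_j\|J_j\|_\infty<\infty$, and the $\Phi_a$ are positive locally Lipschitz functions on $\RR^d$ with sum $1$.

\begin{theorem}\label{thm:ising}
Let $g$ be of Ising type with $\sum_{j\ge n}\|J_j-J_{j+1}\|_\infty=O(n^{-3/2})$. Then $g$ has a unique Doeblin measure, and this measure is weak Bernoulli. In particular this holds, for all real $\beta$ and $h$, when $A=\{-1,1\}$ and
\[
g(ax\ii t)=\tfrac12+\tfrac a2\tanh\Big(h+\beta\sum_{j\ge1}j^{-3/2}\omega_{t-j}\Big).
\]
\end{theorem}

\begin{remark}
For the last example, the criterion of~\cite{BCJO} and the Dobrushin condition of~\cite{FM} require $|\beta|$ to be small when $h=0$. The two-sided Ising model with the same couplings does have a phase transition~\cite{Dyson}.
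\end{remark}

\begin{remark}
We do not determine the threshold for uniqueness among arbitrary Doeblin functions with no mixing assumption, which is the setting of the conjecture in~\cite{BCJO}. What we prove about that setting is that, in any example of non-uniqueness with $r_n=O(n^{-1/2})$, no Doeblin measure is weak Bernoulli. We also leave aside the boundary case $c(g)=1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:uniq}}\label{sec:uniq}

By Lemma~\ref{lem:wb} it is enough to prove the following.

\begin{proposition}\label{prop:main}
Let $g$ be regular with $c(g)<1$, and let $\mu$ be an ergodic Doeblin measure with $\mu\ll\hat\mu$. Then $\mu$ is the only Doeblin measure.
\end{proposition}

We shall show that, from any past, the chain imitates $\mu$ up to time $t$ with probability $t^{-o(1)}$. As in the renewal arguments of~\cite{Berbee87,BCJO}, so heavy a tail leaves no room for a second ergodic measure. The threshold arises as follows. Under $\mu$, a change of behaviour at the $n$th geometric scale typically has probability at most about $1/n$. As long as no change has occurred, the remote past can multiply this probability only by about $n^{c(g)^2}$.

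Suppose then that $\nu\ne\mu$ is an ergodic Doeblin measure. Choose the indicator $f$ of a word ending at time $0$ with $4\eps:=\mu(f)-\nu(f)>0$, and put
\[
Y_t=\sum_{u=0}^{t-1}\big(f\ii u-\mu(f)+2\eps\big).
\]
The increments are bounded by $1$. They have mean $2\eps$ under $\mu$ and $-2\eps$ under $\nu$. Fix positive numbers $\theta,\theta',\lambda,\gamma,\kappa$ with
\[
c(g)^2<\theta<(1+\lambda)\theta<\theta'<1,\qquad
\gamma=\lambda\big(\theta'-(1+\lambda)\theta\big),
\]
and $\kappa<\min\{\gamma,(1-\theta')/6\}$. In this section $\|\cdot\|$ is the norm of $L^2(\mu)$, and constants $C$ may depend on all fixed parameters.

\subsection{Dependence across a cut}

Write $\mu[u,v)$ for the $\mu$-probability of the observed word $\omega_u\cdots\omega_{v-1}$. Let $q=d\hat\mu/d(\mu+\hat\mu)$. Its conditional expectation under $(\mu+\hat\mu)/2$, given the coordinates in $[-k,l)$, is
\[
q_{k,l}=\frac{\mu[-k,0)\,\mu[0,l)}{\mu[-k,l)+\mu[-k,0)\,\mu[0,l)}.
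\]
Define
\[
\psi_{k,l}=q_{k,l}(1-q_{k,l}),\qquad
\phi_k=\E_\mu(q\mid\omega_{-k},\dots,\omega_{-1}),\qquad
4\alpha=\E_\mu\, q(1-q).
\]
We have $\alpha>0$ because $\mu\ll\hat\mu$. The functions $\psi_{k,l}$ and $\phi_k$ are local and are defined everywhere. For $u<s<v$,
\begin{equation}\label{eq:cross}
\psi_{s-u,v-s}\ii s\ge\alpha\quad\Longrightarrow\quad
\alpha\le\frac{\mu[u,v)}{\mu[u,s)\,\mu[s,v)}\le\frac1\alpha .
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $w$ be a cylinder over $[-k,0)$ on which $\phi_k\ge\alpha$. Every event $H$ determined by $(\omega_t)_{t\ge0}$ satisfies $\mu(H\mid w)\ge\alpha-\mu(H^c)$.
\end{lemma}

\begin{proof}
Since $q\,d\mu=(1-q)\,d\hat\mu$,
\[
\alpha\mu(w)\le\int_{w\cap H}q\,d\mu+\int_{w\cap H^c}(1-q)\,d\hat\mu
\le\mu(w\cap H)+\mu(w)\mu(H^c).\qedhere
\]
\end{proof}

\subsection{Blocks and a square function}

For a large integer $m$, put
\[
t_n=\lfloor e^{n/m^2}\rfloor,\quad I_n=[t_n,t_{n+1}),\quad
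\ell_n=\Big\lfloor\frac{t_n}{2m^2}\Big\rfloor,\quad d_n=t_{n-m-4}-t_{n-2m-5}.
\]
As $n\to\infty$, the ratio $(t_n-t_{n-m-4})/d_n$ has a limit $1+O(1/m)$, and $\log\log d_n\sim\log n$. We can therefore fix $m$ so that, for all large $n$,
\begin{equation}\label{eq:energy}
(t_n-t_{n-m-4})\,r_{d_n}^2\le2\theta\log n
\end{equation}
and $\ell_n\le|I_{n-1}|\le|I_n|\le\eps t_n/2$. Only such large indices are used below.

Let $\Av_nF=|I_n|^{-1}\sum_{s\in I_n}F\ii s$, and define the $\RR^3$-valued functions
\[
F_n=(f,\phi_{\ell_n},\psi_{\ell_n,\ell_n}),\qquad M_n=\Av_nF_n .
\]
The function $M_n$ is determined by the coordinates in $[t_{n-1},t_{n+2})$. By the martingale and mean ergodic theorems, $M_n$ converges in $L^2(\mu)$ to
\[
\bar M=(\mu(f),\E_\mu q,4\alpha),\qquad\text{where }\E_\mu q\ge4\alpha .
\]

We measure the change of behaviour at scale $n$ by
\[
\Delta_n=|M_{n-2}-M_{n-3}|+\sum_{(i,v)}\frac1{|I_i|}\sum_{s\in I_i}
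\big|\psi\ii s_{s-t_{n-m-3},\,v-s}-\psi\ii s_{\ell_i,\ell_i}\big|,
\]
where the sum is over pairs with $v\in\{t_{n-1},t_n\}$, $i\ge n-m-2$ and $t_{i+2}\le v$. It is determined by the coordinates in the \emph{window}
\[
W_n=[t_{n-m-3},t_n).
\]
The next lemma combines the square function estimate for ergodic averages (see~\cite{JOR}) with the Rademacher--Menshov argument.

\begin{lemma}\label{lem:square}
$\sum_{n\le J}\|\Delta_n\|^2\le C\log^2J$.
\end{lemma}

\begin{proof}
The numbers $e_n=\|\phi_{\ell_n}\|^2+\int q_{\ell_n,\ell_n}^2\,d(\mu+\hat\mu)$ are non-decreasing and at most $3$. By orthogonality of martingale increments, for $n\le n'$ and $k,l\in[\ell_n,\ell_{n'}]$,
\begin{equation}\label{eq:mart}
\|F_{n'}-F_n\|^2\le e_{n'}-e_n,\qquad
\|\psi_{k,l}-\psi_{\ell_n,\ell_n}\|^2\le e_{n'}-e_n .
\end{equation}
In each of the boundedly many terms $(i,v)$ of $\Delta_n$, both subscripts of the first $\psi$ lie in $[\ell_i,\ell_{n+C}]$. That term has squared norm at most $e_{n+C}-e_{n-m-2}$, which is summable in $n$.

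Next put $D_n=\Av_n-\Av_{n-1}$. Then
\[
M_n-M_{n-1}=D_nF_n+\Av_{n-1}(F_n-F_{n-1}),
\]
and the last terms are square summable by~\eqref{eq:mart}. The multiplier of $D_n$ at frequency $z\in[-\pi,\pi]$ is at most $C\min\{t_n|z|,(t_n|z|)^{-1}\}$ in modulus. Since $t_n$ grows geometrically, the spectral theorem gives $\sum_n\|D_nF\|^2\le C\|F\|^2$ for every fixed $F$.

Let $n_0$ be the first index. Each $F_n$ with $n\le J$ is the sum of $F_{n_0}$ and $O(\log J)$ distinct dyadic increments $F_{n_0+(k+1)2^p}-F_{n_0+k2^p}$. For fixed $p$, the squared norms of these increments sum to at most $3$. Hence Cauchy--Schwarz gives
\[
\sum_{n\le J}\|D_nF_n\|^2\le C\log J\sum_F\sum_n\|D_nF\|^2\le C\log^2J,
\]
where $F$ runs over $F_{n_0}$ and the increments with $2^p\le J$.
\end{proof}

\subsection{Comparing a window with $\mu$}

Call a law $\P$ \emph{admissible} if, for every $u\ge0$, the vector $\P(\omega_u=\cdot\mid x\ii u)$ is an average of vectors $g(\cdot\,y)$ over pasts $y$ that agree with $x\ii u$ in the first $u$ places.

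\begin{lemma}\label{lem:window}
Let $\P$ be admissible, let $n$ be large and put $i=n-m-4$. Let $G$ be the event that the third coordinate of $M_i$ is at least $3\alpha$ and that $\Delta_h\le\alpha^2/(2m+2)$ for $i+2\le h\le n-2$. Then every event $E$ determined by the coordinates in $W_n$ satisfies
\[
\P(G\cap E)\le C\big(n^{-\gamma}+n^{\theta'}\mu(E)\big).
\]
\end{lemma}

\begin{proof}
Put $u_h=t_{h-m-3}$. Call $s\in I_i$ a \emph{cut} if $\psi\ii s_{s-u_h,v-s}\ge\alpha$ whenever $i+2\le h\le n-2$, $v\in\{t_{h-1},t_h\}$ and $v\ge t_{i+2}$.

On $G$, at least a fraction $\alpha$ of the points of $I_i$ have $\psi\ii s_{\ell_i,\ell_i}\ge2\alpha$. There are $m+1$ values of $h$, so the sum over $(h,v)$ of $|\psi\ii s_{s-u_h,v-s}-\psi\ii s_{\ell_i,\ell_i}|$ has average at most $\alpha^2/2$ over $I_i$. It exceeds $\alpha$ for at most a fraction $\alpha/2$ of the points. So at least a fraction $\alpha/2$ of the points are cuts, and
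\begin{equation}\label{eq:cuts}
\P(G\cap E)\le\frac2\alpha\max_{s\in I_i}\P(\{s\text{ is a cut}\}\cap E).
\end{equation}

Fix $s\in I_i$ and condition on $x\ii s$. Put $v_{i+2}=s$ and $v_h=t_{h-1}$ for $h>i+2$. Define a law $\Q$ for the symbols in $[s,t_n)$ as follows. For $i+2\le h\le n-2$, sample the piece $[v_h,t_h)$ from $\mu$ conditioned on the symbols in $[u_h,v_h)$. Then sample $[t_{n-2},t_n)$ from $\mu$ conditioned on the symbols in $[s,t_{n-2})$. The $\Q$-probability of the resulting word is
\[
\frac{\mu[s,t_n)}{\mu[s,t_{n-2})}\prod_{h=i+2}^{n-2}\frac{\mu[u_h,t_h)}{\mu[u_h,v_h)}.
\]
If $s$ is a cut, then by~\eqref{eq:cross} the $h$th factor is at most $\alpha^{-2}\mu[s,t_h)/\mu[s,v_h)$. The product telescopes, so the word has $\Q$-probability at most $\alpha^{-2m-2}\mu[s,t_n)$. Let $L$ be the likelihood ratio of $\P(\cdot\mid x\ii s)$ against $\Q$ on $[s,t_n)$. Since $W_n\subset[s,t_n)$, summing over words gives
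\[
\P\big(\{s\text{ is a cut}\}\cap E\cap\{L\le n^{\theta'}\}\big)\le\alpha^{-2m-2}n^{\theta'}\mu(E).
\]

At every step, $\Q$ conditions on at least the last $d_n$ symbols. So the one-step probabilities of both laws are averages of $g$ over pasts that share these symbols, and their logarithms differ by at most $r_{d_n}$. By Lemma~\ref{lem:hoef} and~\eqref{eq:energy},
\[
\P(L>n^{\theta'})\le n^{\lambda(1+\lambda)\theta-\lambda\theta'}=n^{-\gamma}.
\]
Together with~\eqref{eq:cuts}, this proves the lemma.
\end{proof}

\subsection{Imitating $\mu$ through an epoch}

A past is \emph{$N$-good} if $\phi_{\ell_N}\ge\alpha$ on it. Put $N'=N+\lceil N^\kappa\rceil$. Let $E_N$ be the event that $x\ii s$ is $N'$-good for some $s\in I_{N'}$, and that the first such $s$ satisfies
\[
\min_{0\le t\le s}Y_t\ge-\eps t_N/2,\qquad Y_s\ge\eps t_{N'}/2 .
\]
Call $N$ \emph{calm} if $\sum_{n=N}^{N'+2}\|\Delta_n\|^2\le N^{2\kappa-1}$.

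\begin{lemma}\label{lem:epoch}
For all large $N$ and all $N$-good $x$, we have $\P_x(E_N)\ge\exp(-CN^\kappa\log N)$. If $N$ is calm, then $\P_x(E_N)\ge N^{-C}$.
\end{lemma}

\begin{proof}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $\min_{t\le t_N}Y_t\ge-\eps t_N/2$ and $Y_{t_N}\ge\eps t_N$, for every choice of the symbols at negative times.
\item[(b)] The first coordinate of $M_n$ is at least $\mu(f)-\eps$ for $N\le n\le N'$, and the second coordinate of $M_{N'}$ is at least $\alpha$.
\end{enumerate}
They give $Y_t\ge\eps t_n-|I_n|\ge\eps t_n/2$ for $t\in I_n$ and $N\le n\le N'$, so they imply $E_N$. By Birkhoff's theorem and the convergence of $M_n$, their $\mu$-probability tends to $1$. Here we use that $t_{n+1}/|I_n|$ is bounded, and that negative times affect $Y_t$ by a bounded amount.

For $t_N\le T\le t_{N'+2}$, define an admissible law $\P^T$ with $x\ii0=x$. Sample $[0,T)$ from $\mu$ conditioned on the symbols in $[-\ell_N,0)$, and then continue according to $g$. We compare it with $\P_x$ by Lemma~\ref{lem:hoef}, with $V=\sum_{u<T}r_{\ell_N+u}^2$:
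\begin{equation}\label{eq:force}
\P_x(E_N)\ge\P^T(E_N)^2\exp\big(-C\log N\cdot\log(T/\ell_N)\big).
\end{equation}
For $T=t_{N'+2}$, Lemma~\ref{lem:overlap} applied to (a) and (b) gives $\P^T(E_N)\ge\alpha-o(1)$. This proves the first bound.

Now let $N$ be calm. Take $T=t_{N+m+3}$, so that $T/\ell_N$ is bounded, and put $\eta=N^{-2\kappa}$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\sum_{n=N}^{N'+2}\mu(\Delta_n>\eta)\le N^{6\kappa-1}.
\end{equation}
Let $H$ be the event that (a) holds, that $|M_N-\bar M|\le\frac12\min\{\alpha,\eps\}$, and that $\Delta_n\le\eta$ for $N+2\le n\le N+m+3$. It is determined by the coordinates in $[0,T)$ and has $\mu$-probability $1-o(1)$. Thus $\P^T(H)\ge\alpha-o(1)$.

Suppose that $H$ occurs and that $\Delta_h\le\eta$ for $N+2\le h<n$, where $n\le N'+3$. As $(N'-N)\eta\to0$, we get
\begin{equation}\label{eq:drift}
|M_i-\bar M|\le\min\{\alpha,\eps\}\qquad\text{for }N\le i\le n-3 .
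\end{equation}
If $n\ge N+m+4$, the event $G$ of Lemma~\ref{lem:window} therefore occurs. Apply that lemma with $E=\{\Delta_n>\eta\}$ and sum over the first index $n$ at which this happens. By~\eqref{eq:cheb},
\[
\P^T\big(H\cap\{\Delta_n>\eta\text{ for some }n\in[N+2,N'+2]\}\big)
\le C\big(N^{\kappa-\gamma}+N^{\theta'+6\kappa-1}\big),
\]
which tends to $0$. On the rest of $H$, \eqref{eq:drift} holds up to $i=N'$ and implies (b). So $\P^T(E_N)\ge\alpha-o(1)$, and~\eqref{eq:force} gives the second bound.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a large $N_0$ and let $N_{k+1}=N_k'$. Some word of length $\ell_{N_0}$ makes the past $N_0$-good, since $\E_\mu\phi_{\ell_{N_0}}\ge4\alpha$. From any past, the chain produces that word with probability bounded below.

We then ask for the shifted events $E_{N_0},\dots,E_{N_{k-1}}$ in turn, each starting at the stopping time $s$ of the preceding one. The gain of $Y$ in each epoch covers its largest possible loss in the next. So if all these events occur, then $Y_t\ge-K$ for all $t\le t_{N_k}$, with $K$ independent of $k$.

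An interval $[J,2J]$ contains $O(J^{1-\kappa})$ of the $N_k$. By Lemma~\ref{lem:square}, only $O(J^{1-2\kappa}\log^2J)$ of these are not calm. Lemma~\ref{lem:epoch} and the strong Markov property give, for $n=t_{N_k}$,
\begin{equation}\label{eq:tail}
\inf_x\P_x\Big(\min_{t\le n}Y_t\ge-K\Big)\ge\exp\big(-CN_k^{1-\kappa}\log^3N_k\big)=n^{-o(1)} .
\end{equation}

Since $\nu$ is ergodic, there is $K'$ such that the past event
\[
R=\Big\{\sum_{u=-t}^{-1}\big(f\ii u-\mu(f)+2\eps\big)\le K'-\eps t\ \text{ for all }t\ge1\Big\}
\]
has $\nu(R)>0$. Put $R_n=R\cap\{\min_{t\le n}Y_t\ge-K\}$. Then $\nu(R_n)\ge n^{-o(1)}$ by~\eqref{eq:tail}.

On the other hand, suppose that $S^s\omega$ and $S^{s'}\omega$ both lie in $R_n$, with $0<s'-s\le n$. Summing the increments over $[s,s')$ gives $-K\le K'-\eps(s'-s)$. So an orbit visits $R_n$ at most $1+(K+K')/\eps$ times in any $n$ consecutive steps, and $\nu(R_n)\le C/n$. This is a contradiction.
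\end{proof}

\section{Two weak Bernoulli Doeblin measures}\label{sec:ex}

As in~\cite{BK,BHS}, we pass a sign from long scales to short ones. At our amplitudes the signal from above is too noisy to be obeyed at all times. A level will therefore consult it only when its own window is atypical for both phases. The law of the iterated logarithm decides how sensitive this test can be.

\subsection{The construction}

Let $A=\{-1,1\}$. Fix $0<\delta\le1/100$ with $(1+5\delta)/(1-\delta)\le c$, and let $m$ now be an integer with $(1+\delta)^{-m}\le\delta$. Put
\[
k_j=\lfloor(1+\delta)^j\rfloor,\qquad
b_j=(1+5\delta)\sqrt{\frac{\log j}{2(1+\delta)^j}},\qquad a_j=b_j-b_{j+1},
\]
and $\tau_j=b_{j-m+1}-2(1-\delta)b_{j+1}$. Choose $j_0$ so large that $b_{j_0}\le\delta$ and, for $j\ge j_0$,
\[
0<a_j\le\delta b_{j+1},\qquad\tau_j>0,\qquad k_j-k_{j-1}\ge\delta k_j/2 .
\]

For each \emph{level} $j\ge j_0$ we define a sign $\sigma_j(t)$, determined by the symbols in $[t-k_j,t)$. The definition is recursive in $j$. Put
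\[
Z_j(u)=\omega_u-\sum_{j_0\le i\le j}a_i\sigma_i(u),
\]
and define the averages
\begin{align*}
U_j(t)&=\text{the mean of $Z_{j-m}$ over }[t-k_j+k_{j-m},\,t),\\
V_j(t)&=\text{the mean of $Z_{j-1}$ over }[t-k_j+k_{j-1},\,t).
\end{align*}
Both depend only on the symbols in $[t-k_j,t)$. Set
\[
\sigma_j(t)=\begin{cases}\sgn U_j(t)&\text{if }|U_j(t)|\ge\tau_j,\\ \sgn V_j(t)&\text{otherwise,}\end{cases}
\]
where $\sgn0$ is read as $\omega_{t-1}$. Finally, let
\[
h_t=\sum_{j\ge j_0}a_j\sigma_j(t),\qquad g(ax\ii t)=\frac{1+ah_t}2 .
\]

Since $|h_t|\le\delta$, this is a regular Doeblin function. If $k_{j-1}\le n<k_j$, two pasts that agree in $n$ places give values of $h$ within $2b_j$ of each other. Hence $r_n\le2b_j/(1-\delta)$, and $c(g)\le c$. Each $\sigma_j$ is odd under $\omega\mapsto-\omega$, so this map preserves the set of Doeblin measures.

\subsection{Errors and noise}

We say that level $j$ \emph{errs} at time $t$ if $\sigma_j(t)=-1$. From now on only large levels are considered. With the \emph{noise} $\xi_t=\omega_t-h_t$ we have
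\[
Z_j(u)=\sum_{i>j}a_i\sigma_i(u)+\xi_u .
\]
Call $(j,t)$ a \emph{slip} if the mean of $\xi$ over the interval of $U_j(t)$, or over that of $V_j(t)$, is at most $-\delta b_{j+1}$. Call it a \emph{fault} if the mean over the interval of $U_j(t)$ is at most $-2(1-\delta)b_{j+1}$.

\begin{lemma}\label{lem:rules}
We have $\sigma_j(t)=1$ in each of the following cases.
\begin{enumerate}
\item[(i)] No level above $j$ errs in $[t-k_j,t)$, and $(j,t)$ is not a slip.
\item[(ii)] No level above $j-m$ errs in $[t-k_j,t)$, and $(j,t)$ is not a fault.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $U_j(t)>-b_{j-m+1}+(2-\delta)b_{j+1}>-\tau_j$ and $V_j(t)>(1-\delta)b_{j+1}-a_j>0$. In case (ii), $U_j(t)>\tau_j$.
\end{proof}

The next lemma is a version of the upper bound in Strassen's law of the iterated logarithm~\cite{Strassen}. Let $R$ and $K$ be constants, to be fixed shortly. Let $\mathcal W_j$ be the set of sums of between $1$ and $R$ functions $|I|^{-1/2}\mathbf 1_I$, where $I\subset[-Kk_j,Kk_j]$ is an interval of length at least $k_j/K$. Call level $j$ \emph{disturbed} if
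\[
\sum_tw(t)\xi_t<-(1+\delta)\|w\|_2\sqrt{2\log j}\qquad\text{for some }w\in\mathcal W_j .
\]

\begin{lemma}\label{lem:noise}
Consider any law on $A^\ZZ$ and any functions $h_t$ of $x\ii t$ with $\E(\omega_t\mid x\ii t)\ge h_t$, and put $\xi_t=\omega_t-h_t$. Then level $j$ is disturbed with probability at most $Cj^{-1-\delta}$, where $C$ depends only on $\delta,R,K$.
\end{lemma}

\begin{proof}
As $w\ge0$, we may replace $\xi_t$ by the smaller martingale difference $\omega_t-\E(\omega_t\mid x\ii t)$, whose conditional range has length $2$.

Cover $[-Kk_j,Kk_j]$ by consecutive cells of length $\lceil\zeta^3k_j\rceil$, where $\zeta$ is a small constant. By the maximal Azuma--Hoeffding inequality, outside an event of probability $O(j^{-2})$, all partial sums of $\xi$ within a cell are at most $\zeta\sqrt{k_j\log j}$ in modulus. Assume this.

Given $w$, move the endpoints of its intervals to the nearest cell boundaries and renormalise each indicator. Call the result $w'$. Then $\|w-w'\|_2=O(\zeta)$ and $\sum(w-w')\xi=O(\zeta\sqrt{\log j})$, with constants depending only on $R$ and $K$. Also $\|w\|_2\ge1$. So for small $\zeta$, a disturbance gives
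\[
\sum_tw'(t)\xi_t<-(1+\delta/2)\|w'\|_2\sqrt{2\log j}
\]
for one of boundedly many $w'$. For each of them, this has probability at most $j^{-(1+\delta/2)^2}$ by Azuma--Hoeffding.
\end{proof}

\subsection{Errors do not climb}

The argument of this subsection is in the spirit of the treatment of sparse faults by G\'acs~\cite{Gacs}. For a given $j$, call two slips $(i,t)$ and $(i',t')$ with $i,i'\le j$ \emph{separated} if $i\ne i'$ or $|t-t'|\ge k_j$.

A slip $(i,t)$ is witnessed by an interval ending at $t$, of length between $\delta k_i/2$ and $k_i$. For large $i$, its normalised indicator $w$ satisfies
\[
\sum_u w(u)\xi_u\le-\tfrac14\delta^{3/2}\sqrt{2\log i}.
\]
Two such indicators, at levels $i$ and $i'$, have inner product at most $2\delta^{-1/2}(1+\delta)^{-|i-i'|/2}$. In a pairwise separated family, each witness meets at most three witnesses of any given level. Hence the sum of the indicators of $R$ separated slips has squared norm at most $C_\delta R$, with $C_\delta$ depending only on $\delta$.

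Fix $R$ so that $\frac15\delta^{3/2}R>2\sqrt{C_\delta R}$, and put
\[
D=Rm,\qquad B=2R(D+2),\qquad B'=\lceil2B/\delta\rceil,\qquad\Gamma_j=[-B'k_j,k_j].
\]
The \emph{region} of level $j$ is the set of $(i,t)$ with $j-D\le i\le j$ and $-(B'+B)k_j\le t\le k_j$. Fix $K$ so large that, for large $j$, the intervals of $U_i(t)$ and $V_i(t)$ are allowed in $\mathcal W_j$ for all $(i,t)$ in the region.

If $j$ is large and undisturbed, then by the choice of $R$ its region does not contain $R$ separated slips. Nor does it contain a fault. Indeed, a fault gives a single normalised indicator $w$ with
\[
-\frac{\sum w\xi}{\sqrt{2\log j}}\ge\frac{(1-\delta)^{3/2}(1+5\delta)}{(1+\delta)^{1/2}}-o(1)\ge1+2\delta-o(1).
\]
This is the step that requires $c>1$.

\begin{lemma}\label{lem:climb}
Let $j$ be large and undisturbed, and let $t\in\Gamma_j$. Suppose that no level $i>j$ errs in $\Gamma_i\cap(-\infty,t)$. Then $\sigma_j(t)=1$.
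\end{lemma}

\begin{proof}
By the choice of $B'$, the interval $[t-Bk_j,t)$ lies in $\Gamma_i$ for all $i>j$. So no level above $j$ errs in it. Cut it into $2R$ stretches of length $(D+2)k_j$. Slips in alternate stretches are separated, so some stretch $[s_0,s_1)$ has no slip at the levels $j-D,\dots,j$.

By Lemma~\ref{lem:rules}(i) and induction on $l=0,\dots,D$, level $j-l$ does not err in $[s_0+(l+1)k_j,s_1)$. In particular, no level from $j-D$ upwards errs in $[s_1-k_j,s_1)$.

For $s_1-1\le s\le t$, let $H(s)$ be the maximum of $j-D-1$ and the levels $i\le j$ that err in $[s_1-k_j,s]$. Then $H(s_1-1)=j-D-1$. Suppose that $H(s)=i>H(s-1)$. No level above $H(s-1)$ errs in $[s-k_i,s)$. So $(i,s)$ is a slip by Lemma~\ref{lem:rules}(i). It is not a fault, so $i<H(s-1)+m$ by Lemma~\ref{lem:rules}(ii).

The slips produced by different jumps of $H$ have different levels and are therefore separated. So $H$ has fewer than $R$ jumps, and $H(t)\le j-D-1+Rm<j$.
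\end{proof}

\subsection{The proof of Theorem~\ref{thm:ex}}

Call level $j$ \emph{clean} if it does not err in $\Gamma_j$. This is a local event. Let $\Omega_+$ be the event that all but finitely many levels are clean.

Let $g_J$ be obtained from $g$ by replacing $\sigma_j$ with $1$ for $j>J$, and let $\mu_J$ be a Doeblin measure for $g_J$. The preceding lemmas apply to this chain, with its own $h_t$ and $\xi_t$, at levels up to $J$. The levels above $J$ never err. For large $i$, Lemma~\ref{lem:climb} and downward induction show that the levels in $[i,J]$ are all clean unless one of them is disturbed. By Lemma~\ref{lem:noise} the latter has probability $O(i^{-\delta})$, uniformly in $J$.

Let $\mu$ be a weak limit point of the $\mu_J$. Since $g_J\to g$ uniformly, $\mu$ is a Doeblin measure for $g$, and $\mu(\Omega_+)=1$. Thus $\sigma_j(0)\to1$ almost surely under $\mu$. Under the image of $\mu$ by $\omega\mapsto-\omega$ the limit is $-1$, so these two Doeblin measures are distinct. It remains to show that $\mu$ is weak Bernoulli.

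For $t\ge0$ put
\[
\tilde h_t=\sum_{j:\,k_j\le t}a_j\sigma_j(t)+\sum_{j:\,k_j>t}a_j\ \ge\ h_t ,
\]
where both sums are over $j\ge j_0$. This depends only on the symbols in $[0,t)$. Let $\Q$ be the law of $(\omega_t)_{t\ge0}$ with conditional means $\tilde h_t$, and let $\tilde\mu=\mu^<\otimes\Q$.

We claim that $\tilde\mu(\Omega_+)=1$. Lemma~\ref{lem:noise} applies to $\tilde\mu$ with the original $h_t$, and the past has the same law as under $\mu$. So $\tilde\mu$-almost surely there is a large $i$ such that every level $j\ge i$ is undisturbed and does not err at the negative times of $\Gamma_j$. By Lemma~\ref{lem:climb}, there can be no first time $t\ge0$ at which some level $j\ge i$ errs with $t\in\Gamma_j$. This proves the claim.

On $\Omega_+$ we have $h_t=\tilde h_t$ for all large $t$. The likelihood ratios of $\mu$ against $\tilde\mu$,
\[
\prod_{t=0}^{n-1}\frac{1+\omega_th_t}{1+\omega_t\tilde h_t},
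\]
therefore have a finite positive limit almost surely under both measures. So $\mu$ is equivalent to $\tilde\mu$. Then $\mu^\ge$ is equivalent to $\Q$, and $\mu$ is equivalent to $\hat\mu$. By Lemma~\ref{lem:wb}, $\mu$ is weak Bernoulli. \qed

\section{Proof of Theorem~\ref{thm:ising}}\label{sec:ising}

The hypothesis gives $\|J_j\|_\infty=O(j^{-3/2})$. Hence $r_n=O(n^{-1/2})$ and $c(g)=0$. Let $\mu$ be any ergodic Doeblin measure. We show that $\mu\ll\hat\mu$ by estimating the unseen past from the symbols observed since time $0$. For $t\ge1$ put
\[
H_t=\sum_{j\ge1}J_j(\omega_{t-j}),\qquad
\tilde H_t=\sum_{j\le t}J_j(\omega_{t-j})+\sum_{j>t}\frac1t\sum_{l=1}^tJ_j(\omega_{t-l}).
\]
The difference $H_t-\tilde H_t$ is a sum over $a\in A$ of linear filters of the stationary sequences $\mathbf 1_{\{\omega_u=a\}}$, with multipliers
\[
m_{t,a}(z)=\sum_{j>t}J_j(a)\Big(e^{-\mathrm ijz}-\frac1t\sum_{l=1}^te^{-\mathrm ilz}\Big),\qquad|z|\le\pi .
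\]
We always have $|m_{t,a}(z)|\le C\sum_jj^{-3/2}\min\{1,j|z|\}\le C|z|^{1/2}$. Summation by parts gives $|m_{t,a}(z)|\le Ct^{-3/2}/|z|$. Use the first bound for $t\le1/|z|$ and the second for $t>1/|z|$. Then $\sum_t|m_{t,a}(z)|^2$ is bounded uniformly in $z$, and the spectral theorem yields
\begin{equation}\label{eq:l2}
\sum_{t\ge1}\E_\mu|H_t-\tilde H_t|^2<\infty .
\end{equation}

Let $\Q$ be the law of $(\omega_t)_{t\ge0}$ with conditional probabilities $\Phi_a(\tilde H_t)$, where $\tilde H_0=0$. The fields are bounded, and $\log\Phi_a$ is Lipschitz on bounded sets. By Lemma~\ref{lem:hoef} for a single step, the relative entropy of $\Phi(H_t)$ with respect to $\Phi(\tilde H_t)$ is at most $C|H_t-\tilde H_t|^2$. So~\eqref{eq:l2} shows that $\mu$ has finite relative entropy with respect to $\mu^<\otimes\Q$. Hence $\mu\ll\hat\mu$, and $\mu$ is the only Doeblin measure by Proposition~\ref{prop:main}.

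Finally, fix $p\ge2$ and group the symbols into blocks of length $p$. This gives a regular Doeblin function over $A^p$ with variations $O(n^{-1/2})$, for which $\mu$ is a Doeblin measure. An $S^p$-ergodic component $\mu'$ of $\mu$ satisfies $\mu'\le p\mu$, so it is absolutely continuous with respect to a product measure. Proposition~\ref{prop:main}, applied to the block chain, gives $\mu'=\mu$. Thus $\mu$ is totally ergodic, and it is weak Bernoulli by Lemma~\ref{lem:wb}. \qed

\end{document}
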